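\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\disk}{\mathbb D}
\newcommand{\I}{\mathcal I^{>0}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\one}{\mathbf 1}

\title{The planar Ising inverse problem on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary planar graph in a disk, we determine exactly which coupling
constants of a ferromagnetic Ising model can be recovered from the boundary spin
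correlations, and we give a nonrecursive formula for each of them. The criterion
involves only distances in the vertex-face incidence graph. This removes the
reducedness hypothesis from the solutions of the inverse problem by
Galashin--Pylyavskyy and Elmaazouz--George. On reduced graphs, we also solve the
problem for nonzero couplings of arbitrary signs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite graph drawn in a disk $\disk$, with vertices $V$, edges $E$,
faces $F$ and boundary vertices $b_1,\dots,b_n$ listed clockwise. Loops, multiple
edges and disconnected graphs are allowed. Given \emph{coupling constants}
$J\in\R^E$, the \emph{Ising model} gives $\sigma\in\{\pm1\}^V$ the probability
$Z^{-1}\prod_{e=uv}\exp(J_e\sigma_u\sigma_v)$, where $Z$ is the normalizing
constant. Its \emph{boundary correlation matrix} is
\[
M(G,J)=(m_{ij})_{i,j\in[n]},\qquad m_{ij}:=\langle\sigma_{b_i}\sigma_{b_j}\rangle .
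\]
We write $\I_G:=\R_{>0}^E$ for the space of ferromagnetic couplings, and $\Corr_G$
for the restriction of $J\mapsto M(G,J)$ to $\I_G$. The \emph{inverse problem} asks
for $J$ when $G$ and $M(G,J)$ are known.

This problem has been solved for positive couplings on \emph{reduced} graphs
(see Section~\ref{sec:background}). Galashin--Pylyavskyy~\cite{GP} proved that
$\Corr_G$ is then injective and inverted it one edge at a time.
Elmaazouz--George~\cite[Theorem~1.2]{EG} found a nonrecursive inverse, a chamber
ansatz in the sense of Berenstein--Fomin--Zelevinsky~\cite{BFZ}, using the twist of
Muller--Speyer~\cite{MS}. A reduced graph has at most $\binom n2$ edges, so the
hypothesis is a strong one. Without it $\Corr_G$ need not be injective, and the
problem becomes the following: \emph{which couplings are determined by $M$, and
what are their values?} We answer both questions for every $G$.

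The criterion is metric. Call the elements of $V\sqcup F$ \emph{regions}, and let
$d$ be the distance in the bipartite graph joining each vertex to its incident
faces. The \emph{boundary regions} are $y_1,\dots,y_{2n}$, with indices modulo
$2n$, where $y_{2i-1}:=b_i$ and $y_{2i}$ is the face meeting $\partial\disk$
between $b_i$ and $b_{i+1}$.

\begin{definition}
A region $x$ is \emph{tight} if for every $k$ there is an $l$ such that
\[
d(y_k,x)+d(x,y_l)=d(y_k,y_l).
\]
An edge is \emph{tight} if its two endpoints and its two adjacent faces are tight.
\end{definition}

Thus $x$ is tight when every geodesic from the boundary to $x$ extends to a geodesic
between boundary regions. Equivalently, $d(x,\cdot)$ lies in the tight span of the
boundary metric, in the sense of Isbell~\cite{Isbell} and Dress~\cite{Dress}. The
distances involved are computed by $2n$ breadth-first searches.

The same distances give the formula. Consecutive terms of the cyclic sequence
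$d(x,y_k)$ differ by $\pm1$, so the sets
\[
T(x):=\{k\in[2n]: d(x,y_k)>d(x,y_{k-1})\},\qquad B_k:=[2n]\setminus T(y_k)
\]
have $n$ elements each, and $k\in B_k$. Let $\tilde M$ be the $n\times2n$ doubled
matrix of~\cite{GP},
\[
\tilde M_{i,2j-1}:=(-1)^{i+j+\one(i<j)}m_{ij},\qquad
\tilde M_{i,2j}:=(-1)^{i+j+\one(i>j)}m_{ij},
\]
and let $\tilde M_1,\dots,\tilde M_{2n}$ be its columns. Define linear forms $w_k$
on $\R^n$, regarded as row vectors, and numbers $C_x$ by
\begin{equation}\label{eq:C}
w_k(\xi):=\det\bigl(\xi,(\tilde M_j)_{j\in B_k\setminus\{k\}}\bigr),\qquad
C_x:=\bigl|\det(w_k)_{k\in T(x)}\bigr|.
\end{equation}
Each $C_x$ is the absolute value of a polynomial in the correlations. Our main
theorem is the following. Fibers are always understood to be nonempty.

\begin{theorem}\label{thm:main}
Let $G$ be any planar graph in a disk, or any cactus graph, and let $e=uv$ be an
edge with adjacent faces $f$ and $g$. The following are equivalent:
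\begin{enumerate}
\item $J_e$ is constant on at least one fiber of $\Corr_G$;
\item $J_e$ is constant on every fiber of $\Corr_G$;
\item $e$ is tight.
\end{enumerate}
If they hold, then for every $J\in\I_G$ the numbers $C_u,C_v,C_f,C_g$ are nonzero and
\begin{equation}\label{eq:main}
\sinh^2(2J_e)=\frac{C_uC_v}{C_fC_g}.
\end{equation}
\end{theorem}

When $G$ is reduced, every edge is tight, $T(x)$ is the target label of $x$,
$(B_k)$ is the reverse Grassmann necklace, and $w_k$ is proportional to the $k$th
column of the left twist of $\tilde M$. The proportionality factors cancel
in~\eqref{eq:main}, which is then the inversion formula of~\cite{EG}. That paper
also identifies the space parameterized by the variables $C_x$; we do not use or
extend this part of its main theorem.

Our second theorem drops the assumption $J>0$.

\begin{theorem}\label{thm:signed}
Let the couplings range over $\R^E$.
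\begin{enumerate}
\item Suppose that $G$ is reduced and no $J_e$ is zero. Then every $C_x$ is nonzero
and~\eqref{eq:main} holds for every edge. For $J'\in\R^E$, we have
$M(G,J')=M(G,J)$ if and only if there is an $\epsilon\in\{\pm1\}^V$, equal to $1$ at
the boundary vertices, with $J'_e=\epsilon_u\epsilon_vJ_e$ for all $e=uv$.
\item If $G$ is arbitrary and $e$ is tight, then~\eqref{eq:main} holds whenever
$C_fC_g\neq0$. This is the case for all $J$ outside a proper real analytic subset
of $\R^E$.
\item If $e$ is not tight, then for all $J$ outside a proper real analytic subset
of $\R^E$, the matrix $M(G,J)$ does not determine $|J_e|$.
\end{enumerate}
\end{theorem}

An exceptional set in (2) is unavoidable; see Example~\ref{ex:cancel}.

For electrical networks, the inverse problem on reduced graphs was solved by
Curtis--Ingerman--Morrow~\cite{CIM} and Colin de
Verdi\`ere--Gitler--Vertigan~\cite{CGV}, and explicit formulas were found by
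Kenyon--Wilson~\cite{KW} and George~\cite{George}. Johnson~\cite{Johnson} allowed
signed conductances, so his theorem is a recursive electrical counterpart of
Theorem~\ref{thm:signed}(1). Giansiracusa~\cite{Gian} studied partial recovery on
nonreduced electrical networks and parameterized the fibers of the response map.

We simplify graphs by emptying lenses of the medial graph. This method goes back to
Steinitz and is standard in the electrical setting~\cite{CIM,CGV,CCE}. The new point
is to carry it out while protecting one edge $e$. Either we reach a reduced graph,
or $e$ is caught in one of four small configurations. We show that tightness
distinguishes the two outcomes, and that in the second one $J_e$ varies on every
fiber.

\subsection*{Open problems}

\begin{problem}
For an edge that is not tight, find the infimum and supremum of $J_e$ on a fiber of
$\Corr_G$ in terms of $M$.
\end{problem}

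\begin{problem}
Suppose that the couplings on some of the edges are given along with $M$. Which of
the other couplings are then determined?
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:background} recalls medial graphs and local moves.
Section~\ref{sec:reduced} treats reduced graphs with signed couplings.
Section~\ref{sec:lenses} relates lenses to tightness. In Section~\ref{sec:inverse}
we deform the couplings in a lens, prove the theorems and give examples.

\section{Background on medial graphs and local moves}\label{sec:background}

\subsection{Medial graphs}
We draw $G$ in the interior of $\disk$ and join each $b_i$ to $\partial\disk$ by a
\emph{leg} $\ell_i$, without creating crossings. Legs carry no couplings, and the
faces are the components of the complement of $G$ and its legs. We allow the $b_i$
to coincide. This is how the cactus graphs of~\cite{EG} are included.

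The \emph{medial graph} $G^\times$ is obtained from the frontier of a thin
neighborhood of $G$ and its legs by making the two sides of each edge cross at the
midpoint of that edge. We identify its crossings with the edges of $G$, and the
components of its complement with the regions. Each \emph{medial edge}, that is,
edge of $G^\times$, separates a vertex from an incident face. The endpoints of
$G^\times$ on $\partial\disk$ are $p_1,\dots,p_{2n}$, with $p_k$ between $y_{k-1}$
and $y_k$.

The \emph{length} of a generic path in $\disk$ is the number of times it crosses
$G^\times$. Thus $d(x,x')$ is the least length of a path from $x$ to $x'$, and a
path of this length is a \emph{geodesic}. A \emph{strand} is a maximal curve in
$G^\times$ that goes straight through every crossing. The graph is \emph{reduced}
if all strands are simple arcs and any two of them cross at most once.

The next lemma concerns only the curves, so it applies to any arrangement of arcs
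in a disk with these properties.

\begin{lemma}\label{lem:arr}
In a reduced arrangement, the following hold.
\begin{enumerate}
\item $d(x,x')$ is the number of strands separating $x$ from $x'$.
\item Every region is tight.
\item Orient the strands so that a fixed boundary region $y$ is on the left of all
of them, or on the right of all of them. Then there is no directed cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a path crosses a strand $\gamma$ twice, and take two consecutive
such points along the path. Any strand that crosses $\gamma$ between these points
separates them, so the path crosses it between them too. Rerouting the path
alongside $\gamma$ therefore shortens it. Hence a geodesic crosses each strand at
most once.

(2) Fix $x$ and $y_k$. For each strand separating them, consider the arc of
$\partial\disk$ on the side of $x$. If two of these arcs were disjoint, the two
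strands would not cross and their sides containing $x$ would be disjoint, which is
absurd. The arcs avoid $y_k$, so they are pairwise intersecting intervals of a line
and have a common point. Let $y_l$ contain such a point. No strand separates $x$
from both $y_k$ and $y_l$, and (1) gives the claim.

(3) Take a simple directed cycle enclosing as few regions as possible. A strand
entering it would cut off a smaller directed cycle, so it encloses a single region
$x$, which is not a boundary region. By (1), the neighbors of $x$ are either all
farther from $y$ than $x$ is, or all closer. The first is impossible since
$x\neq y$, and the second contradicts (2).
\end{proof}

For reduced $G$, let $\gamma_k$ be the strand with endpoint $p_k$, let $p_{\bar k}$
be its other endpoint, and let $H_k$ be the component of $\disk\setminus\gamma_k$
containing $y_{k-1}$. The other component is $H_{\bar k}$, and
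Lemma~\ref{lem:arr}(1) gives
\begin{equation}\label{eq:T}
T(x)=\{k: x\subset H_k\}.
\end{equation}

\subsection{Moves}
An \emph{$r$-gon} is a region that is the interior of a closed disk which is
disjoint from $\partial\disk$ and contains exactly $r$ crossings. For $r\le3$ there
is a \emph{move} $G\to G'$ at any $r$-gon $z$:
\begin{itemize}
\item[$r=0$:] delete an isolated vertex;
\item[$r=1$:] delete a loop, or a leaf together with its edge;
\item[$r=2$:] merge two edges in parallel, with $J'=J_1+J_2$, or in series, with
$\tanh J'=\tanh J_1\tanh J_2$;
\item[$r=3$:] apply the Ising Y-$\Delta$ move or its inverse.
\end{itemize}
The last move slides a strand across a crossing and replaces $z$ by a new $3$-gon.
It acts on the three couplings by a homeomorphism of $\R_{>0}^3$; see
\cite[Section~6.4]{Baxter} or \cite[Section~3.2]{EG}.

Each move takes place in a small neighborhood of the closure of $z$. All regions
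other than $z$ survive, and the edges not incident to $z$ keep their couplings. The
Boltzmann weight of the modified edges, summed over the spin of the deleted or
created vertex if there is one, changes by a factor independent of the other spins.
Hence $M(G,J)=M(G',J')$. Moreover, $J\mapsto J'$ is the first component of a
homeomorphism
\begin{equation}\label{eq:product}
\I_G\cong\I_{G'}\times\R^{|E(G)|-|E(G')|}.
\end{equation}
For the series move, this is seen in the variables $-\log\tanh J_i$, which add.

\begin{lemma}\label{lem:moves}
A move at $z$ preserves the distances between regions other than $z$. In
particular, for $x\ne z$ it preserves $T(x)$, $C_x$, and whether $x$ is tight.
\end{lemma}

\begin{proof}
Adjacency among the surviving regions is unchanged. Two distinct neighbors of $z$
lie across two sides of $z$ that meet at a crossing, so both are adjacent to the
region opposite to $z$ at that crossing. A geodesic between surviving regions can
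therefore be chosen to avoid $z$. The same applies to the new $3$-gon when $r=3$.
\end{proof}

\section{The chamber ansatz for signed couplings}\label{sec:reduced}

In this section we prove Theorem~\ref{thm:signed}(1). We attach a vector to each
medial edge and read off $J_e$ from a cross-ratio. The vectors are order-disorder
correlations of Kadanoff--Ceva~\cite{KC}, and~\eqref{eq:prop} below is their
classical propagation equation; see~\cite{CCK}. For plabic graphs, the recovery of
interior vectors by intersecting hyperplanes spanned by boundary vectors appears in
Affolter--Glick--Pylyavskyy--Ramassamy~\cite{AGPR}.

\subsection{Order-disorder vectors}
Let $\Gamma$ be a set of edges and legs, and let $J^\Gamma$ be obtained from $J$ by
changing signs on the edges in $\Gamma$. For $v\in V$, define
$\Psi(\Gamma,v)\in\R^n$ by
\[
\Psi(\Gamma,v)_i:=\frac{(-1)^{i+\one(\ell_i\in\Gamma)}}{Z}
\sum_\sigma\sigma_{b_i}\sigma_v\prod_{e=aa'}\exp(J^\Gamma_e\sigma_a\sigma_{a'}),
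\]
where $Z$ is still the normalizing constant for $J$. For $W\subset V$, let
$\delta W$ consist of the edges and legs with exactly one end in $W$. Flipping the
spins in $W$ gives
\begin{equation}\label{eq:flip}
\Psi(\Gamma\triangle\delta W,v)=(-1)^{\one(v\in W)}\Psi(\Gamma,v).
\end{equation}
For an edge $e=uv$, put $c=\cosh(2J_e)$ and $s=\sinh(2J_e)$, and let $\eta=1$ if
$e\in\Gamma$ and $\eta=-1$ otherwise. Since
$\exp(2\eta J_e\sigma_u\sigma_v)=c+\eta s\,\sigma_u\sigma_v$, we have
\begin{equation}\label{eq:prop}
\begin{aligned}
\Psi(\Gamma\triangle\{e\},u)&=c\,\Psi(\Gamma,u)+\eta s\,\Psi(\Gamma,v),\\
\Psi(\Gamma\triangle\{e\},v)&=\eta s\,\Psi(\Gamma,u)+c\,\Psi(\Gamma,v).
\end{aligned}
\end{equation}

A \emph{disorder set} for a face $f$ is the set of edges and legs crossed an odd
number of times by a generic path from $y_0$ to $f$. Two disorder sets for $f$
differ by some $\delta W$. Hence, if $v$ is incident to $f$ and $\Gamma$ is a
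disorder set for $f$, the vector $\psi_{vf}:=\Psi(\Gamma,v)$ is well defined up to
sign. We attach it to every medial edge between $v$ and $f$. These vectors have two
properties.
\begin{enumerate}
\item[(P1)] The vector on the medial edge at $p_k$ is $\pm\tilde M_k$. To see this,
take $\Gamma=\{\ell_1,\dots,\ell_{j-1}\}$ for $k=2j-1$ and
$\Gamma=\{\ell_1,\dots,\ell_j\}$ for $k=2j$. The sign does not depend on $J$.
\item[(P2)] If $J_e\neq0$, then any two of the four vectors at the crossing $e$ span
the other two. This follows from~\eqref{eq:prop}, since $c,s\ne0$ and $c^2-s^2=1$.
\end{enumerate}

\subsection{The twist and the cross-ratio}
For the rest of this section, $G$ is reduced and no $J_e$ is zero.

\begin{lemma}\label{lem:support}
The form $w_k$ vanishes on the vectors of all medial edges in $H_k$, and on none of
the vectors along $\gamma_k$.
\end{lemma}

\begin{proof}
Orient each strand away from whichever endpoint comes first in the order
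$p_k,p_{k-1},\dots$. By~\eqref{eq:T}, the starting points are the $p_j$ with
$j\in B_k$. The orientation is acyclic by Lemma~\ref{lem:arr}(3) with $y=y_k$. By
(P1) and (P2), every vector is a linear combination of the $\tilde M_j$ with
$j\in B_k$. The matrix $\tilde M$ has rank $n$, because
$\tilde M_{2i-1}+\tilde M_{2i}$ is twice the $i$th standard basis vector. So
$(\tilde M_j)_{j\in B_k}$ is a basis, and $w_k(\tilde M_k)\neq0$.

Every strand that crosses $\gamma_k$ starts in $H_k$. A medial edge in $H_k$
therefore starts either at some $p_j$ with $j\in B_k\setminus\{k\}$ or at a
crossing inside $H_k$. Induction along the orientation proves the first claim. At
a crossing on $\gamma_k$, the form $w_k$ vanishes on the medial edge lying in $H_k$.
If it also vanished on the outgoing edge of $\gamma_k$, it would vanish on the
incoming one by (P2). The second claim follows by induction along $\gamma_k$.
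\end{proof}

\begin{proposition}\label{prop:reduced}
Every $C_x$ is nonzero, and~\eqref{eq:main} holds for every edge.
\end{proposition}

\begin{proof}
Suppose that $\sum_{k\in K}a_kw_k=0$, where $\emptyset\ne K\subset T(x)$ and all
$a_k\neq0$. Follow a generic path from $x$ until it first meets some $\gamma_k$ with
$k\in K$. The medial edge that it meets lies in $H_j$ for all
$j\in K\setminus\{k\}$. Evaluating the relation on its vector gives $a_k=0$ by
Lemma~\ref{lem:support}, a contradiction. Thus $C_x\neq0$.

Let $e=uv$ have adjacent faces $f,g$. Name the endpoints of the two strands through
$e$ so that
\[
T(u)=S\cup\{i,j\},\quad T(f)=S\cup\{\bar i,j\},\quad
T(v)=S\cup\{\bar i,\bar j\},\quad T(g)=S\cup\{i,\bar j\}.
\]
By Lemma~\ref{lem:support}, the forms $w_i,w_j,w_{\bar i},w_{\bar j}$ vanish on
$\psi_{ug},\psi_{uf},\psi_{vf},\psi_{vg}$ respectively, and the $w_k$ with $k\in S$
vanish on all four vectors. Also $w_i(\psi_{uf})\ne0$ and $w_j(\psi_{vf})\neq0$, so
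$\psi_{uf}$ and $\psi_{vf}$ span a plane $P$. In the basis
$(\psi_{uf},\eta\psi_{vf})$ of $P$, formed with one disorder set for $f$,
equation~\eqref{eq:prop} gives $\psi_{ug}=\pm(c,s)$ and $\psi_{vg}=\pm(s,c)$. Hence,
for some scalars $\lambda_k$,
\[
w_i|_P=\lambda_i(s,-c),\quad w_j|_P=\lambda_j(0,1),\quad
w_{\bar i}|_P=\lambda_{\bar i}(1,0),\quad w_{\bar j}|_P=\lambda_{\bar j}(c,-s).
\]
Extend this basis of $P$ to a basis of $\R^n$. The four determinants
in~\eqref{eq:C} become block triangular with a common block indexed by $S$. So, for
some $\kappa$,
\[
C_u=\kappa|\lambda_i\lambda_js|,\quad
C_v=\kappa|\lambda_{\bar i}\lambda_{\bar j}s|,\quad
C_f=\kappa|\lambda_{\bar i}\lambda_j|,\quad
C_g=\kappa|\lambda_i\lambda_{\bar j}|.
\]
These numbers are nonzero, and $C_uC_v/(C_fC_g)=s^2$.
\end{proof}

\subsection{Recovering the signs}

\begin{proof}[Proof of Theorem~\ref{thm:signed}(1)]
The first assertion is Proposition~\ref{prop:reduced}. If
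$J'_e=\epsilon_u\epsilon_vJ_e$ with $\epsilon$ as in the theorem, the substitution
$\sigma_v\mapsto\epsilon_v\sigma_v$ shows that $M(G,J')=M(G,J)$.

Conversely, suppose that $M(G,J')=M(G,J)$. By continuity, the identity
$C_uC_v=\sinh^2(2J'_e)\,C_fC_g$ holds for all $J'\in\R^E$. Hence $|J'_e|=|J_e|\neq0$
for all $e$. Let $\Psi'$ denote the vectors for $J'$. If $v$ is incident to $f$,
then $\psi_{vf}$ spans the common kernel of the $n-1$ independent forms $w_k$ with
$k\in T(v)\cap T(f)$. This line depends only on $M$. Therefore
\[
\Psi'(\Gamma,v)=\epsilon(v,f)\,\Psi(\Gamma,v)
\]
for a nonzero scalar $\epsilon(v,f)$, which by~\eqref{eq:flip} is the same for all
disorder sets $\Gamma$ of $f$.

Let $e=uv$ have adjacent faces $f,g$. Comparing coefficients in~\eqref{eq:prop} for
$J$ and for $J'$ gives
\[
\epsilon(u,g)=\epsilon(u,f),\qquad
\epsilon(v,f)\sinh(2J'_e)=\epsilon(u,f)\sinh(2J_e).
\]
By (P1), $\epsilon=1$ on both sides of each leg. Going around a vertex $v$, we see
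that $\epsilon(v,f)=\epsilon_v$ does not depend on $f$, and that $\epsilon_{b_i}=1$.
There are no closed strands, so every component of $G$ contains a boundary vertex.
The second equation now gives $\epsilon_v=\pm1$ for all $v$, and
$J'_e=\epsilon_u\epsilon_vJ_e$.
\end{proof}

\section{Lenses and tight regions}\label{sec:lenses}

\subsection{Clean lenses}
From now on $G$ is arbitrary. A \emph{lens} is a closed disk bounded by a simple
closed curve in $G^\times$ that turns at no more than two crossings, called its
\emph{corners}. A lens is a \emph{clean bigon} if:
\begin{enumerate}
\item it has two corners, and it occupies one of the four quadrants at each;
\item the strand segments in its interior are simple arcs from one of its two sides
to the other, and any two of them cross at most once.
\end{enumerate}
We call the sides $\alpha$ and $\beta$, and the arcs \emph{transversals}. A
\emph{clean lens} is a clean bigon or the closure of a $0$-gon or a $1$-gon. The
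next lemma is classical, and so is the one after it apart from the protected edge.

\begin{lemma}\label{lem:exists}
If $G$ is not reduced, then it has a clean lens.
\end{lemma}

\begin{proof}
A closed or self-intersecting curve contains a simple loop, which bounds a lens. If
two simple arcs cross twice, then two crossings that are consecutive on one of them
are the corners of a lens. So there is a lens $L$, which we take minimal under
inclusion. If its interior misses $G^\times$, then it is clean.

Otherwise, consider the maximal strand segments in its interior. By minimality and
the preceding remarks, they are simple arcs with distinct endpoints on $\partial L$,
and any two cross at most once in the interior. Cut $L$ along one of them. An
endpoint at a corner does not change the total number of corners, and any other
endpoint increases it by two. By minimality, each of the two pieces has at least
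three corners. So $L$ has two corners, the arc ends at neither, and it separates
them. Since no arc ends at a corner, $L$ occupies one quadrant at each corner.
\end{proof}

\begin{lemma}\label{lem:empty}
Let $L$ be a clean bigon and let $e\in E$. By moves at $3$-gons that lie in the
current bigon and are not incident to $e$, one can turn $L$ into a clean bigon all
of whose transversals pass through $e$. The new bigon contains $e$ if and only if
$L$ does. If the $3$-gons may be incident to $e$, one can remove all transversals.
\end{lemma}

\begin{proof}
Orient the transversals from $\alpha$ to $\beta$. This orientation is acyclic by
Lemma~\ref{lem:arr}(3), applied in $L$ with $y$ at a corner. Call an interior
crossing a \emph{source} if it is the first interior crossing on both of its
transversals, and a \emph{sink} if it is the last on both. At a source, the two
transversals and $\alpha$ bound a triangle. It is a $3$-gon, since a transversal
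entering through $\alpha$ could not leave. The move at this $3$-gon pushes the
source out of the bigon and keeps the bigon clean. The same holds for sinks and
$\beta$.

Suppose that some interior crossing is different from $e$. Following the orientation
from it backward and forward, we reach a source and a sink. By acyclicity they are
not both equal to $e$. If $e\notin\partial L$, push out one that is not $e$. If
$e\in\alpha$, push out the sink, and if $e\in\beta\setminus\alpha$, push out the
source. In each case the $3$-gon is not incident to $e$. Repeat until there is no
interior crossing other than possibly $e$.

A transversal missing $e$ now meets no other transversal. It cuts the bigon into two
closed triangles, at least one of which misses $e$. In that triangle the
transversals are disjoint, and the one nearest to the corner of the bigon cuts off a
$3$-gon. The move there removes this transversal from the bigon. Repeating this
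proves the first two assertions. Ignoring $e$ throughout proves the last one.
\end{proof}

\subsection{Regions inside a lens}

\begin{proposition}\label{prop:nottight}
A region $x$ contained in a clean lens $L$ is not tight.
\end{proposition}

\begin{proof}
The boundary regions lie outside $L$. A $0$-gon or a $1$-gon has only one neighbor,
so it lies on no geodesic between boundary regions. We may therefore assume that $L$
is a clean bigon.

A geodesic cannot enter $L$ and next leave it through the same side. Indeed, it
would cross every transversal ending on that side between the points of entry and
exit, and a path running just outside that side would be shorter by at least two.

Let $d_\alpha(k)$ be the least length of a path from $x$ to $y_k$ that first leaves
$L$ through $\alpha$, and define $d_\beta(k)$ in the same way. Their minimum is
$d(x,y_k)$, they have the same parity, and each changes by one when $k$ increases by
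one. So $d_\alpha-d_\beta$ is even and changes by at most two at each step. Either
it vanishes somewhere or it has constant sign.

Suppose that $x$ is tight. If $d_\alpha(k)=d_\beta(k)$, choose a geodesic from $y_k$
through $x$ to some $y_l$. After visiting $x$, it leaves $L$ through one of the
sides. We can replace its part from $y_k$ to $x$ by a path of the same length whose
last entry into $L$ is through that same side. This is a contradiction. If
$d_\alpha-d_\beta$ has constant sign, then all geodesics from $x$ to boundary regions
first leave $L$ through the same side. Any geodesic through $x$ between boundary
regions then gives the same contradiction.
\end{proof}

\section{The inverse problem on arbitrary graphs}\label{sec:inverse}

\subsection{Deforming the couplings in a lens}
Call an edge $e$ \emph{free} if for every $J\in\I_G$ there is a continuous path
$(J(t))_{t\in\R}$ in a fiber of $\Corr_G$, with $J(0)=J$, such that $J_e(t)$ is not
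constant on any open interval.

\begin{proposition}\label{prop:free}
Suppose that $e$ lies in a clean lens $L$ all of whose transversals pass through
$e$. Then $e$ is free.
\end{proposition}

\begin{proof}
If there are no transversals, then $e$ is a corner of a $1$-gon or a $2$-gon, and
the claim follows from the formulas for the moves. Otherwise, a small neighborhood
$N$ of $L$ is one of two wiring diagrams. Writing $j$ for a crossing of the wires in
positions $j$ and $j+1$, they are:
\begin{enumerate}
\item[(a)] $1\,2\,1\,2$, if there is one transversal; then $e$ is the second or the
third crossing;
\item[(b)] $2\,1\,3\,2\,1\,3\,2$, if there are two; then $e$ is the fourth crossing.
\end{enumerate}
Remove all transversals by Lemma~\ref{lem:empty} and make the move at the resulting
$2$-gon. By~\eqref{eq:product}, there is an injective continuous path $J(t)$ with
$J(0)=J$ along which the resulting couplings are constant. It lies in a fiber, and
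only the couplings in $N$ vary. The partition function of $N$, as a function of the
spins meeting $\partial N$, is constant along the path up to a scalar factor.

We extract invariants from this fact by Kaufman's transfer matrix
method~\cite{Kaufman}. Let $\mathsf Z_i$ and $\mathsf X_i$, for $1\le i\le3$, be the
operators on functions of three spins that multiply by the $i$th spin and flip it,
respectively. Put
\[
\chi_{2i-1}:=\mathsf X_1\cdots\mathsf X_{i-1}\mathsf Z_i,\qquad
\chi_{2i}:=\chi_{2i-1}\mathsf X_i .
\]
These six operators anticommute and satisfy
\[
\chi_j^2=(-1)^{j-1},\qquad \chi_{2i-1}\chi_{2i}=\mathsf X_i,\qquad
\chi_{2i}\chi_{2i+1}=\mathsf Z_i\mathsf Z_{i+1}.
\]
Number the positions of the wires starting from $1$ or from $2$, so that the
vertices lie between positions $2i-1$ and $2i$. A crossing in positions $j,j+1$ with
coupling $K$ has transfer matrix $\exp(K\mathsf Z_i\mathsf Z_{i+1})$ if $j=2i$, and
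$\exp(K)+\exp(-K)\mathsf X_i$ if $j=2i-1$. In both cases this is proportional to
$\exp(\frac\theta2\chi_j\chi_{j+1})$, where $\theta=2K$ in the first case and
$\tanh(\theta/2)=\exp(-2K)$ in the second. Thus $\theta>0$ is a strictly monotone
function of $K$. Conjugation by this transfer matrix acts by
\[
\chi_j\mapsto\cosh\theta\,\chi_j+(-1)^j\sinh\theta\,\chi_{j+1},\qquad
\chi_{j+1}\mapsto(-1)^j\sinh\theta\,\chi_j+\cosh\theta\,\chi_{j+1},
\]
and fixes the other $\chi_k$. Replacing some of the $\chi_k$ by their negatives
removes all the signs $(-1)^j$ at once. We now number the positions from $1$ again.
The action is then given by the matrix $R_j(\theta)$ that has the block
$\left(\begin{smallmatrix}\cosh\theta&\sinh\theta\\
\sinh\theta&\cosh\theta\end{smallmatrix}\right)$ in rows and columns $j,j+1$ and
agrees with the identity elsewhere.

The nonzero entries of the product of the transfer matrices are the values of the
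partition function of $N$. Conjugation by this product is therefore constant along
the path, and so is the corresponding product $A$ of the matrices $R_j$. Let
$\theta_m$ be the parameter of the $m$th crossing, and write $c_m=\cosh\theta_m$ and
$s_m=\sinh\theta_m$. Suppose that $J_e(t)$ is constant on an open interval. We show
that every $\theta_m$ is constant there, contradicting the injectivity of the path.

In case (a), we have $A=R_1(\theta_1)R_2(\theta_2)R_1(\theta_3)R_2(\theta_4)$ and
\[
A_{31}=s_2s_3,\qquad A_{32}=s_2c_3c_4+c_2s_4 .
\]
One of $\theta_2,\theta_3$ is constant, so both are. Since $A_{32}$ is strictly
increasing in $\theta_4$, the parameter $\theta_4$ is constant. Then so is the
remaining factor $R_1(\theta_1)$.

In case (b), the parameter $\theta_4$ is constant and
\[
A=R_2(\theta_1)R_1(\theta_2)R_3(\theta_3)R_2(\theta_4)R_1(\theta_5)R_3(\theta_6)
R_2(\theta_7).
\]
The corner entries of this matrix are
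\[
A_{11}=c_2c_5+s_2c_4s_5,\quad A_{14}=s_2s_4s_6,\quad
A_{41}=s_3s_4s_5,\quad A_{44}=c_3c_6+s_3c_4s_6 .
\]
With $A$ and $\theta_4$ fixed, the first equation defines $\theta_5>0$ as a real
analytic function of $\theta_2$ on the whole interval
$0<\theta_2<\operatorname{arccosh}A_{11}$. The next two equations do the same for
$\theta_6$ and $\theta_3$. Then $c_3c_6+s_3c_4s_6$ is a real analytic function of
$\theta_2$ on this interval. It tends to infinity as $\theta_2\to0$, because $s_6$
does. Hence it equals $A_{44}$ only on a discrete set. By continuity $\theta_2(t)$
is constant, and so are $\theta_3,\theta_5,\theta_6$. Finally,
\[
A_{12}=(c_2s_5+s_2c_4c_5)c_7+s_2s_4c_6s_7
\]
is strictly increasing in $\theta_7$. So $\theta_7$ is constant, and then so is
$\theta_1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that one of the following holds:
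\begin{enumerate}
\item[(A)] $e$ is tight, and for all $J\in\I_G$ the numbers $C_u,C_v,C_f,C_g$ are
nonzero and satisfy~\eqref{eq:main};
\item[(B)] $e$ is not tight, and $e$ is free.
\end{enumerate}
Indeed, the three conditions of the theorem are all true in case (A) and all false
in case (B). Let $G\to G'$ be a move at a region not incident to $e$. By
Lemma~\ref{lem:moves} and~\eqref{eq:product}, each of (A) and (B) holds for $G$ if
it holds for $G'$.

We use induction on the number of regions. If $G$ is reduced, then (A) holds by
Lemma~\ref{lem:arr}(2) and Proposition~\ref{prop:reduced}. Otherwise, take a clean
lens $L$ by Lemma~\ref{lem:exists}. Moves at $3$-gons do not change the number of
regions, so by Lemma~\ref{lem:empty} we may assume that all transversals of $L$ pass
through $e$.

If $e\notin L$, then $L$ is the closure of an $r$-gon with $r\le2$ that is not
incident to $e$. The move there lowers the number of regions, and induction applies.
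If $e\in L$, then one of $u,v,f,g$ lies in $L$, and (B) holds by
Propositions~\ref{prop:nottight} and~\ref{prop:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}(2) and (3)]
The functions $m_{ij}$ and $C_x^2$ are real analytic on $\R^E$. If $e$ is tight,
then $C_u^2C_v^2=\sinh^4(2J_e)\,C_f^2C_g^2$ on the open set $\I_G$, and hence
everywhere. Also $C_f^2C_g^2$ is not identically zero. This proves (2).

Suppose that $e$ is not tight, so that it is free. Let $\rho$ and $\rho'$ be the
maximal ranks of the differentials of $J\mapsto M$ and $J\mapsto(M,J_e)$. Both are
attained on the complement $U$ of a proper real analytic subset, and $U$ meets
$\I_G$. Near a point of $U$, the level set of $M$ is a manifold. If $\rho'=\rho$,
then $J_e$ is locally constant on it, which contradicts freeness. So
$\rho'=\rho+1$, and the restriction of $dJ_e$ to the level set is nonzero at every
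point of $U$. This proves (3).
\end{proof}

The proof also shows what can be recovered where the individual couplings cannot.

\begin{corollary}
Let $N$ be a closed disk in the interior of $\disk$ whose boundary is generic and
meets only tight regions. For $J\in\I_G$, the matrix $M(G,J)$ determines, up to a
scalar factor, the partition function of $N$ as a function of the spins meeting
$\partial N$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:exists} and~\ref{lem:empty}, we can turn $G$ into a reduced graph
$G_0$ by moves at regions inside clean lenses. By Proposition~\ref{prop:nottight}
these regions are not tight, while the regions meeting $\partial N$ remain tight by
Lemma~\ref{lem:moves}. So each move takes place entirely inside or entirely outside
$N$, and it preserves the partition function of $N$ up to a scalar. The couplings on
$G_0$ are determined by $M$.
\end{proof}

\subsection{Examples}

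\begin{example}[$n=4$]
Let $G$ have interior vertices $a,a'$ and the seven edges
\[
b_1a,\quad aa',\quad b_4a,\quad b_4a',\quad b_2a',\quad b_3a',\quad b_3b_4 .
\]
Its interior faces are the triangles $t=aa'b_4$ and $t'=a'b_3b_4$. No two edges are
in series or in parallel, but $G$ is not reduced, since $7>\binom42$. We have
$d(y_k,y_{k+4})=4$ for all $k$, so the boundary metric is that of an $8$-cycle.
Hence $x$ is tight if and only if $d(x,y_k)+d(x,y_{k+4})=4$ for all $k$.
\[
\begin{array}{c|cccccccc|c}
d&y_1&y_2&y_3&y_4&y_5&y_6&y_7&y_8&\text{tight}\\\hline
a &2&1&2&3&4&3&2&1&\text{no}\\
t &3&2&3&2&3&2&1&2&\text{no}\\
a'&2&1&2&1&2&3&2&3&\text{yes}\\
t'&3&2&3&2&1&2&1&2&\text{yes}
\end{array}
\]
Boundary regions are always tight. So the couplings on $b_2a'$, $b_3a'$ and $b_3b_4$
are determined for every $J\in\I_G$, and the other four are never determined. The
edge $b_3a'$ has adjacent faces $t'$ and $y_4$. Indexing the variables $C_x$ by the
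sets $T(x)$, we get
\[
\sinh^2(2J_{b_3a'})=\frac{C_{1678}\,C_{3568}}{C_{1368}\,C_{5678}}.
\]
\end{example}

\begin{example}[$n=3$]\label{ex:cancel}
Join an interior vertex to $b_1$ and $b_2$ by edges with couplings $J_1$ and $J_2$,
and to $b_3$ by two parallel edges. The first two edges are tight. If the parallel
edges have opposite couplings, then $m_{13}=m_{23}=0$ and
$m_{12}=\tanh J_1\tanh J_2$, so $|J_1|$ is not determined. Thus
Theorem~\ref{thm:signed}(2) cannot be extended to all of $\R^E$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGPR} N.~Affolter, M.~Glick, P.~Pylyavskyy and S.~Ramassamy,
\emph{Vector-relation configurations and plabic graphs}, Selecta Math. 30 (2024).

\bibitem{Baxter} R.~J.~Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, 1982.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Parametrizations of
canonical bases and totally positive matrices}, Adv. Math. 122 (1996).

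\bibitem{CCE} H.-C.~Chang, M.~Cossarini and J.~Erickson, \emph{Lower bounds for
electrical reduction on surfaces}, arXiv:1707.04683.

\bibitem{CCK} D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the
combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D 4 (2017).

\bibitem{CGV} Y.~Colin de Verdi\`ere, I.~Gitler and D.~Vertigan, \emph{R\'eseaux
\'electriques planaires II}, Comment. Math. Helv. 71 (1996).

\bibitem{CIM} E.~B.~Curtis, D.~Ingerman and J.~A.~Morrow, \emph{Circular planar
graphs and resistor networks}, Linear Algebra Appl. 283 (1998).

\bibitem{Dress} A.~W.~M.~Dress, \emph{Trees, tight extensions of metric spaces, and
the cohomological dimension of certain groups}, Adv. Math. 53 (1984).

\bibitem{EG} Y.~Elmaazouz and T.~George, \emph{$C$-networks and the planar Ising
inverse problem}, arXiv preprint, June 2026.

\bibitem{GP} P.~Galashin and P.~Pylyavskyy, \emph{Ising model and the positive
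orthogonal Grassmannian}, Duke Math. J. 169 (2020); arXiv:1807.03282.

\bibitem{George} T.~George, \emph{The twist for electrical networks and the inverse
problem}, arXiv:2305.10074.

\bibitem{Gian} J.~Giansiracusa, \emph{The map $L$ and partial recovery in circular
planar non-critical networks}, University of Washington Mathematics REU paper, 2003.

\bibitem{Isbell} J.~R.~Isbell, \emph{Six theorems about injective metric spaces},
Comment. Math. Helv. 39 (1964).

\bibitem{Johnson} W.~Johnson, \emph{Circular planar resistor networks with nonlinear
and signed conductors}, arXiv:1203.4045.

\bibitem{KC} L.~P.~Kadanoff and H.~Ceva, \emph{Determination of an operator algebra
for the two-dimensional Ising model}, Phys. Rev. B 3 (1971).

\bibitem{Kaufman} B.~Kaufman, \emph{Crystal statistics. II. Partition function
evaluated by spinor analysis}, Phys. Rev. 76 (1949).

\bibitem{KW} R.~W.~Kenyon and D.~B.~Wilson, \emph{The space of circular planar
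electrical networks}, arXiv:1411.7425.

\bibitem{MS} G.~Muller and D.~E.~Speyer, \emph{The twist for positroid varieties},
Proc. Lond. Math. Soc. 115 (2017).

\end{thebibliography}

\end{document}
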